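\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,top=30mm,bottom=25mm,left=25mm,right=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega_\lambda}
\newcommand{\ta}{\widetilde a_\lambda}
\newcommand{\tb}{\widetilde b_\lambda}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\bf Blowing-up or growing-up below the ground state\\[1mm]
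for the energy-critical Zakharov system in 4d\par}
\vspace{6mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Abstract. We study the Zakharov system in four space dimensions, where it is energy-critical. We prove that every solution whose energy is below that of the ground state, and whose wave energy is above that of the ground state, blows up in finite time or is unbounded in the energy space. No symmetry or decay is assumed. This removes the radial symmetry from a theorem of Guo--Nakanishi \cite{GN} and, with the scattering theorem of Candy--Nakanishi \cite{CN}, completes the dichotomy below the ground state. As in Hamano \cite{Ha}, we combine a variational gap with the localized virial argument of Du--Wu--Zhang \cite{DWZ}. In the critical dimension the mass does not detect concentration. The main new step replaces it by the wave energy: in a bounded solution, the wave energy invades an almost empty region only at bounded speed, although the Schr\"odinger component propagates at infinite speed.

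\tableofcontents

\section{Introduction}

\subsection{Background}

We consider the Zakharov system in four space dimensions:
\begin{equation}
\notag \text{(ZS) }
\begin{cases}
i\partial_tu+\Delta u=nu,\\
\partial_tn+\dv v=0,\qquad \partial_tv+\nabla(n+|u|^2)=0,\qquad (t,x)\in\R\times\R^4,\\
(u,n,v)(0)=(u_0,n_0,v_0),
\end{cases}
\end{equation}
where $u$ is complex-valued, $n$ is real-valued and $v$ is a real curl-free vector field. The sound speed has been normalized to one by scaling. The system was introduced in \cite{Za} as a model for Langmuir waves in a plasma.

The ground state is the static solution $(W,-W^2,0)$, where
\[
W(x)=\Big(1+\frac{|x|^2}{8}\Big)^{-1},\qquad -\Delta W=W^3.
\]
The whole family $(\la W(\la x),-\la^2W(\la x)^2,0)$, $\la>0$, has the same energy. In this sense (ZS) is energy-critical.

Below the energy of the ground state the phase space has two invariant parts, according to whether the wave energy is smaller or larger than that of the ground state. For radial data, Guo--Nakanishi \cite{GN} proved a dichotomy of Kenig--Merle type \cite{KM}: solutions in the first part scatter, and solutions in the second part blow up in finite time or are unbounded. In the first part the symmetry has since been removed. Bejenaru--Guo--Herr--Nakanishi \cite{BGHN} treated small data, Candy--Herr--Nakanishi \cite{CHN2} proved global existence, and Candy--Nakanishi \cite{CN} proved scattering. In the second part, to our knowledge, bounded global non-radial solutions have not been excluded, even for negative energy.

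The virial argument for the Zakharov system goes back to Merle \cite{Me}, who treated radial solutions with negative energy in dimensions two and three. Guo--Nakanishi--Wang \cite{GNW} reached the ground state level in dimension three, and Liu \cite{Liu} recently proved that Merle's solutions blow up in finite time. These results are also radial. The question of non-radial data is raised in Holmer--Roudenko \cite{HR} and in Cher--Czubak--Sulem \cite[Remark 2.2]{CCS}. For the cubic Schr\"odinger equation in three dimensions, Yang \cite{Ya} has obtained finite time blow-up without symmetry, using a virial weight adapted to the distribution of the mass.

Our aim is to settle the non-radial problem for (ZS). We start from the proof of blowing-up or growing-up for a quadratic Schr\"odinger system by Hamano \cite{Ha}, which has two ingredients. The variational characterization of the ground state gives the virial derivative a uniform sign. The argument of Du--Wu--Zhang \cite{DWZ} shows that a bounded solution carries little mass across a sphere of radius $L$ in a time much shorter than $L$, so that the virial identity can be localized during that time. For (ZS) this scheme meets two obstacles.

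The first is criticality. In \cite{DWZ,Ha}, a small mass implies a small interaction energy, by interpolation with a Lebesgue norm of higher exponent. Here a bound in the energy space gives no such norm. A truncated and highly concentrated ground state has arbitrarily small mass and an interaction energy of order one, and we must prevent such a bubble from appearing far away in a short time. This is the content of Theorem \ref{propagation}. Its proof uses the normal form of \cite{GN0,BGHN} and the idea of summing Strichartz estimates over time intervals that depend on the frequency, as in Burq--G\'erard--Tzvetkov \cite{BGT}. What is new is to carry these out with a weight whose boundary follows the wave energy.

The second is that (ZS) has no Galilean invariance, and its virial is not the derivative of a variance. We use the virial in the directions orthogonal to the momentum. This idea is due to Pausader \cite{Pa}, and Inui--Nishimura \cite{IN} combined it with an anisotropic scaling to prove scattering in a focusing problem. In those papers the solution has a precompact orbit modulo translations. Ours may split into many pieces, and we choose a direction for each piece.

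\subsection{Definition and main result}

Let $X$ be the space of $(u,n,v)\in H^1\times L^2\times L^2$ with $v$ curl-free, and let $(T_\ast,T^\ast)$ be the maximal lifespan of a solution (see Theorem \ref{local}). We write $\|\cdot\|_q$ for the norm of $L^q(\R^4)$.

\begin{definition}[Scattering, Blowing-up, Growing-up]
In positive time, a solution
\begin{itemize}
\item \emph{scatters} if $T^\ast=\infty$ and its distance in $X$ from some solution of the linearized system tends to zero as $t\to\infty$;
\item \emph{blows up} if $T^\ast<\infty$;
\item \emph{grows up} if $T^\ast=\infty$ and $\limsup_{t\to\infty}\|\nabla u(t)\|_2=\infty$.
\end{itemize}
\end{definition}

\begin{definition}
We put $\kappa=\|\nabla W\|_2^2=\|W^2\|_2^2=32\pi^2/3$ and $\rho=|u|^2$, and we define
\begin{align*}
&M=\|u\|_2^2,\qquad K=\|\nabla u\|_2^2,\qquad E_w=\|n\|_2^2+\|v\|_2^2,\qquad Z=-\int n\rho\,dx,\\
&h=|\nabla u|^2+n\rho+\tfrac12(n^2+|v|^2),\qquad H=\int h\,dx=K+\tfrac12E_w-Z,\\
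&\mu=|u|^2+|\nabla u|^2+|u|^4+n^2+|v|^2,\qquad \cN=\int\mu\,dx.
\end{align*}
\end{definition}

We call $M$ the mass, $H$ the energy and $E_w$ the wave energy. The ground state has $H=\kappa/2$ and $E_w=\kappa$. By the Sobolev inequality, $\cN$ is bounded exactly when the norm in $X$ is bounded. Our main result is the following.

\begin{theorem}[Blowing-up or growing-up]\label{main}
Let $(u_0,n_0,v_0)\in X$ satisfy
\[
H\leq\frac\kappa2-\gamma\quad\text{for some }\gamma\in(0,1],\qquad E_w(0)>\kappa.
\]
Then the solution to (ZS) blows up or grows up in positive time. More precisely, there are absolute constants $C_0,c>0$ with the following properties.
\begin{itemize}
\item[(1)] If $A\geq1$ and $\cN(t)\leq A$ on an interval $I\subset(T_\ast,T^\ast)$, then $|I|\leq\exp\exp(C_0A/\gamma)$.
\item[(2)] If $T^\ast=\infty$, then $\sup_{0\leq t'\leq t}\|\nabla u(t')\|_2\geq c\,(\gamma\log\log t)^{1/4}$ for all large $t$.
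\end{itemize}
\end{theorem}

The negative time direction follows from the symmetry $(u,n,v)(t)\mapsto(\overline u,n,-v)(-t)$. The theorem applies to all nonzero data with $H\leq0$ (Lemma \ref{invariant}). Combining it with Lemma \ref{invariant} and the known Theorem \ref{well}, we obtain the full dichotomy.

\begin{corollary}[Scattering versus blowing-up dichotomy]
Let $(u_0,n_0,v_0)\in X$ and $H<\kappa/2$. Then the following are equivalent: (a) $E_w(0)<\kappa$; (b) $T^\ast=\infty$ and the solution is bounded in $X$ on $[0,\infty)$; (c) the solution scatters in positive time.
\end{corollary}

The main tool is the next theorem, which holds at every energy level.

\begin{theorem}[Propagation of the wave energy]\label{propagation}
There are absolute constants $\eps_0,c_0\in(0,1/10)$ with the following property. Let $0<\eps\leq\eps_0$, $A\geq1$, and
\[
\delta=c_0\eps^8A^{-7},\qquad L\geq\delta^{-1},\qquad 0<\tau\leq\delta L,\qquad y\in\R^4.
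\]
Let $(u,n,v)$ solve (ZS) on $[0,\tau]$ with $\cN(t)\leq A$ there. If
\[
\int_{B(y,3L)}(|u_0|^2+n_0^2+|v_0|^2)\,dx\leq\delta,
\qquad\text{then}\qquad
\sup_{0\leq t\leq\tau}\int_{B(y,L)}(n^2+|v|^2)(t)\,dx\leq\eps^2.
\]
\end{theorem}

\begin{remark}
Theorem \ref{propagation} requires no smallness of $\nabla u$ in the ball, and none of the solution outside the ball. Theorem \ref{main} does not decide between blowing-up and growing-up, and we do not expect the rate in (2) to be optimal. For the construction of solutions to (ZS) that blow up in finite time with bounded energy norm, see Krieger--Schmid \cite{KS}.
\end{remark}

\subsection{Organization of the paper}

Section 2 contains the local theory, linear estimates, two variational lemmas and the localized virial identity. We prove Theorem \ref{propagation} in Section 3 and Theorem \ref{main} in Section 4.

The strategy is as follows. In Section 3 we shrink a ball of radius $s(t)$ just fast enough to keep the wave energy inside it small. Each unit of shrinking lowers the wave energy, weighted by the distance to the boundary, by a fixed amount. This loss must be paid for by the forcing $\nabla|u|^2$. A weighted Strichartz estimate shows that the payment is at most proportional to the elapsed time, up to a small error. Hence the ball cannot shrink quickly. In Section 4 we take a solution that is bounded for a long time, and find a time window at whose two ends it consists of small, distant clusters and a dilute remainder. By Theorem \ref{propagation}, the remainder has almost no interaction energy during the window. The transverse virial of each cluster is small at both ends of the window, while the variational gap forces the sum of these virials to decrease linearly. This is a contradiction.

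\section{Preliminaries}

The constants implied by $\lesssim$ and $O(\cdot)$, and those denoted by $C$, are absolute. They do not depend on $A$, $\eps$, $L$ or the solution.

\subsection{Results from \cite{CHN1,CHN2,CN}}

These papers use the unknown $V=n+i|\nabla|^{-1}\dv v$, whose Sobolev norms equal those of $(n,v)$. We call a solution \emph{smooth} if it is continuous in time with values in every $H^k$.

\begin{theorem}[Local well-posedness \cite{CHN1}]\label{local}
(ZS) is locally well-posed in $X$, with continuous dependence on the data and persistence of regularity. In particular, on each compact interval $I\subset(T_\ast,T^\ast)$ the solution is a limit in $C(I;X)$ of smooth solutions, and $M$ and $H$ are conserved.
\end{theorem}

It is therefore enough to prove Theorem \ref{propagation} and Theorem \ref{main}\,(1) for smooth solutions. Indeed, the approximating solutions satisfy the same assumptions with $A$ replaced by $2A$, $\gamma$ by $\gamma/2$, and the bound $\delta$ on the data by $2\delta$. This only changes $c_0$ and $C_0$.

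The next theorem is used only in the corollary.

\begin{theorem}[Scattering \cite{CHN2,CN}]\label{well}
If $H<\kappa/2$ and $E_w(0)<\kappa$, then the solution is global and scatters.
\end{theorem}

\subsection{Linear estimates}

\begin{theorem}[Endpoint Strichartz estimate \cite{KT}]\label{KT}
Let $(i\partial_t+\Delta)z=F_1+F_2$ on $I\times\R^4$. Then, for every $t'\in I$,
\[
\|z\|_{L^2(I;L^4)}\lesssim\|z(t')\|_2+\|F_1\|_{L^2(I;L^{4/3})}+\|F_2\|_{L^1(I;L^2)}.
\]
\end{theorem}

The letters $\la,\nu$ denote elements of $\{1,2,4,\dots\}$. Fix a real radial $\varphi\in C_0^\infty(\R^4)$ with $\varphi=1$ for $|\xi|\leq1$ and $\varphi=0$ for $|\xi|\geq2$. Let $P_{\leq\la}$ have the symbol $\varphi(\xi/\la)$, and put $P_{\leq1/2}=0$ and $P_\la=P_{\leq\la}-P_{\leq\la/2}$. We write $u_\la=P_\la u$, $u_{\leq\la}=P_{\leq\la}u$ and $u_{>\la}=u-u_{\leq\la}$.

We say that a convolution operator $\cT$ is \emph{of scale $\la$} if its kernel is $O(\la^4(1+\la|x|)^{-10})$. Examples are $P_\la$, $P_{\leq\la/2}$ and $\la^{-j}\nabla^jP_{\leq2\la}$ for $j\leq2$, and, when $\la\geq2$, also $\la^2\Delta^{-1}P_\la$ and $\la\nabla\Delta^{-1}P_\la$.

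\begin{lemma}[Weighted Bernstein inequalities]\label{Bernstein}
Let $\cT$ be of scale $\la$ and $1\leq q_1,q_2\leq q\leq\infty$. Let $\sigma\geq0$ be $1$-Lipschitz and put $\om=(\la\sigma)^{1/2}$. Let $\zeta$ be $L^{-1}$-Lipschitz. Then
\begin{align}
\|\cT f\|_q&\lesssim\la^{4/q_2-4/q}\|f\|_{q_2},\label{B0}\\
\|\om\cT f\|_q&\lesssim\la^{4/q_1-4/q}\|\om f\|_{q_1}+\la^{4/q_2-4/q}\|f\|_{q_2},\label{B1}\\
\|\zeta\cT f\|_q&\lesssim\la^{4/q_2-4/q}\big(\|\zeta f\|_{q_2}+L^{-1}\|f\|_{q_2}\big).\label{B2}
\end{align}
\end{lemma}

\begin{proof}
Use Young's inequality, together with $\om(x)\leq\om(y)+(\la|x-y|)^{1/2}$ and $|\zeta(x)|\leq|\zeta(y)|+L^{-1}\la|x-y|$.
\end{proof}

For a nonnegative sequence $(a_\la)$ we put
\[
\ta=\sum_\nu\min\Big\{\frac\nu\la,\frac\la\nu\Big\}^{1/2}a_\nu.
\]
Then $a_\la\leq\ta$, and $\sum_\la\ta^{\,2}\lesssim\sum_\la a_\la^2$ by Schur's test.

\subsection{Variational characterization}

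By Aubin \cite{Au} and Talenti \cite{Ta}, $W$ is an optimizer of the Sobolev inequality, that is,
\begin{equation}\label{Sobolev}
\kappa\|f\|_4^4\leq\|\nabla f\|_2^4.
\end{equation}
The invariance in the next lemma is known \cite{GN}. We need the lower bound on $Z$.

\begin{lemma}[Invariant sets]\label{invariant}
Let $H\leq\kappa/2-\gamma$ with $\gamma>0$. Then $E_w(t)\neq\kappa$ for all $t$. If $E_w(0)>\kappa$, then for all $t\in(T_\ast,T^\ast)$,
\[
E_w(t)>\kappa,\qquad K(t)>\kappa,\qquad Z(t)\geq\kappa+\gamma,\qquad \cN(t)\lesssim M+K(t)^2.
\]
Moreover, nonzero data with $H\leq0$ satisfy $E_w(0)>\kappa$.
\end{lemma}

\begin{proof}
Put $\theta=(E_w/\kappa)^{1/2}$. By \eqref{Sobolev}, $Z\leq\|n\|_2\|u\|_4^2\leq\theta K$. Hence
\[
(1-\theta)K+\frac\kappa2\theta^2\leq H<\frac\kappa2.
\]
This excludes $\theta=1$, so the sign of $\theta-1$ is constant in time. If $\theta>1$, it gives $K>\kappa(1+\theta)/2$. Thus $K>\kappa$ and $E_w\lesssim K^2$, and $Z=K+E_w/2-H\geq\kappa+\gamma$. If $\theta<1$ and $H\leq0$, it gives $K=\theta=0$.
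\end{proof}

The transverse virial leads to the functional
\[
G(f)=\frac13\big(\|\nabla f\|_2^2+2\|\partial_4f\|_2^2\big).
\]

\begin{lemma}[Anisotropic variational estimate]\label{anisotropic}
Let $f\in H^1(\R^4)\setminus\{0\}$ satisfy $G(f)\leq\kappa/2$, and let $Z'\geq\kappa$. Then
\[
\|\nabla f\|_2^2+\frac{Z'^{\,2}}{2\|f\|_4^4}-Z'\geq\frac\kappa2.
\]
\end{lemma}

\begin{proof}
Put $a=\frac13\sum_{j\leq3}\|\partial_jf\|_2^2>0$ and $b=\|\partial_4f\|_2^2>0$. Then $G=a+b$ and $\|\nabla f\|_2^2=2a+G$. Applying \eqref{Sobolev} to $f(\alpha x_1,\alpha x_2,\alpha x_3,\alpha^{-3}x_4)$ with $\alpha^8=b/a$, we get
\[
\kappa\|f\|_4^4\leq16a^{3/2}b^{1/2}\leq8aG.
\]
Put $g=2G/\kappa\in(0,1]$. By the inequality of arithmetic and geometric means, used twice,
\[
\|\nabla f\|_2^2+\frac{Z'^{\,2}}{2\|f\|_4^4}-Z'
\geq G+2a+\frac{Z'^{\,2}}{8ag}-Z'
\geq G+Z'(g^{-1/2}-1)
\geq\kappa\Big(\frac g2+g^{-1/2}-1\Big)\geq\frac\kappa2.\qedhere
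\]
\end{proof}

\subsection{Localized virial identity}

We define the momentum density and the stress tensor by
\[
p=\im(\overline u\nabla u)+nv,\qquad
S_{jk}=2\re(\partial_ju\,\partial_k\overline u)+v_jv_k+(h-|\nabla u|^2-|v|^2)\delta_{jk}.
\]
Note that $|p|+|S|\lesssim\mu$. The following identity is essentially that of \cite{Me}.

\begin{lemma}[Localized virial identity]\label{virial}
For a smooth solution we have $\partial_t\rho+2\dv\im(\overline u\nabla u)=0$ and, for every $\psi\in C_0^\infty(\R^4;\R^4)$,
\begin{equation}\label{vir}
\frac d{dt}\int\psi\cdot p\,dx=\int\sum_{j,k}\partial_j\psi_k\,S_{jk}\,dx-\frac12\int(\Delta\dv\psi)\rho\,dx.
\end{equation}
If $e$ is a unit vector and $\Pi$ is the orthogonal projection onto $e^\perp$, then
\begin{equation}\label{trace}
\operatorname{tr}(\Pi S)\leq3h-|\nabla u|^2-2|e\cdot\nabla u|^2.
\end{equation}
\end{lemma}

\begin{proof}
The first identity is immediate from the Schr\"odinger equation. Using $\partial_jv_k=\partial_kv_j$, we compute
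\begin{align*}
\partial_t\im(\overline u\partial_ku)&=-2\sum_j\partial_j\re(\partial_ju\,\partial_k\overline u)+\tfrac12\partial_k\Delta\rho-\rho\,\partial_kn,\\
\partial_t(nv_k)&=-\sum_j\partial_j(v_jv_k)+\tfrac12\partial_k(|v|^2-n^2)-n\,\partial_k\rho.
\end{align*}
Since $h-|\nabla u|^2-|v|^2=n\rho+\frac12(n^2-|v|^2)$, the sum of these two equations gives \eqref{vir}. Finally,
\[
\operatorname{tr}(\Pi S)=3h-|\nabla u|^2-2|e\cdot\nabla u|^2-2|v|^2-(e\cdot v)^2.\qedhere
\]
\end{proof}

\section{Propagation of the wave energy}

Throughout this section $L,T>0$, and $s:[0,T]\to[L,2L]$ is a nonincreasing Lipschitz function with $s(0)=2L$ and $s(T)=L$. No estimate will depend on its Lipschitz constant. We put
\[
\sigma(t,x)=\max\{s(t)-|x|,0\},\qquad\om=(\la\sigma)^{1/2}.
\]

\subsection{Weighted Strichartz estimate}

\begin{proposition}[Weighted Strichartz estimate]\label{weighted}
Let $z\in C^1([0,T];H^2)$ and $F=(i\partial_t+\Delta)z$. Then
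\[
\int_0^T\|\om z\|_4^2\,dt\lesssim\int_0^T\Big(\|\om F\|_{4/3}^2+\la^2\|z\|_2^2+\|\nabla z\|_2^2+\la|s'|\,\|z\|_{L^2(B(0,2L))}^2\Big)dt.
\]
\end{proposition}

\begin{proof}
Where $\sigma<8/\la$ we have $\om\lesssim1$, and we use $\|z\|_4\lesssim\|\nabla z\|_2$. The remaining region is covered by the layers
\[
D_\ell(t)=\{x:8\ell\leq\sigma(t,x)<16\ell\},\qquad \ell=2^j/\la\leq L/4,\quad j\geq0.
\]
The larger layers $D_\ell^\ast(t)=\{x:4\ell\leq\sigma(t,x)\leq20\ell\}$ lie in $B(0,2L)$ and have bounded overlap.

Fix $\ell$. The function $\la t-s(t)$ increases by at least $L$ on $[0,T]$. So we can divide $[0,T]$ into intervals $I$ such that
\begin{equation}\label{clock}
\ell\leq\int_I(\la+|s'|)\,dt\leq2\ell.
\end{equation}
In particular $|I|\leq2\ell/\la$, and $s$ varies by at most $2\ell$ on $I$. Let $s_I$ be the value of $s$ at the left end of $I$. Let $\chi$ be the convolution of the indicator function of $\{7\ell\leq s_I-|x|\leq19\ell\}$ with a standard mollifier supported in $B(0,\ell)$. Then $|\nabla^j\chi|\lesssim\ell^{-j}$ for $j\leq2$. For all $t\in I$, we have $\chi=1$ on $D_\ell(t)$ and $\operatorname{supp}\chi\subset D_\ell^\ast(t)$.

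We apply Theorem \ref{KT} on $I$ to
\[
(i\partial_t+\Delta)(\chi z)=\chi F+\big(2\nabla\chi\cdot\nabla z+(\Delta\chi)z\big).
\]
We square the result and average over $t'\in I$ with respect to the measure $(\la+|s'|)\,dt'$. By \eqref{clock},
\begin{align*}
\int_I\|z\|_{L^4(D_\ell)}^2dt\lesssim{}&\frac1\ell\int_I(\la+|s'|)\|z\|_{L^2(D_\ell^\ast)}^2dt+\int_I\|F\|_{L^{4/3}(D_\ell^\ast)}^2dt\\
&+\frac\ell\la\int_I\Big(\ell^{-2}\|\nabla z\|_{L^2(D_\ell^\ast)}^2+\ell^{-4}\|z\|_{L^2(D_\ell^\ast)}^2\Big)dt.
\end{align*}
Multiply by $\la\ell$, which is comparable to $\om^2$ on $D_\ell^\ast$, and use $\ell^{-1}\leq\la$. Now sum over $I$ and $\ell$. The claim follows, because
\[
\|f\|_{L^4(\bigcup_\ell D_\ell)}^2\leq\sum_\ell\|f\|_{L^4(D_\ell)}^2,\qquad
\sum_\ell\|f\|_{L^q(D_\ell^\ast)}^2\lesssim\|f\|_q^2\quad(q=4/3,\ 2).\qedhere
\]
\end{proof}

\subsection{Nonlinear estimates}

In this subsection $(u,n,v)$ is a smooth solution on $[0,T]$ such that, for some $A\geq1$ and $0<\eps\leq1$,
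\begin{equation}\label{small}
\cN(t)\leq A,\qquad\int_{|x|<s(t)}(n^2+|v|^2)\,dx\leq\eps^2\qquad(0\leq t\leq T).
\end{equation}
Thus multiplication by $n$ or $v$ costs a factor $A^{1/2}$ in H\"older's inequality, but only a factor $\eps$ when the weight $\om$ is present. Let $\zeta(x)=\min\{1,\max\{3-|x|/L,0\}\}$, which equals $1$ on $B(0,2L)$. We define
\[
a_\la(t)=\la\|u_\la\|_2,\qquad b_\la(t)=a_\la(t)+\|\om u_\la\|_4,\qquad
\beta=\sup_{0\leq t\leq T}\big(\|\zeta u\|_2+L^{-1}\|u\|_2\big).
\]
Note that $\sum_\la a_\la^2\lesssim A$, and hence $\ta\lesssim A^{1/2}$.

\begin{lemma}[Estimates at a fixed time]\label{fixed}
Let $f$ be $u_{\leq\la}$ or $u_{\leq\la/2}$. Then
\begin{align}
&\|f\|_\infty+\|f\|_4+\|\nabla f\|_4\lesssim\la\ta,&&\|u_{>\la}\|_2\lesssim\la^{-1}\ta,\label{f1}\\
&\|\om f\|_\infty+\|\om f\|_4+\|\om\nabla f\|_4\lesssim\la\tb,&&\|\om u_{>\la}\|_4\lesssim\tb,\label{f2}\\
&\|\om\partial_tf\|_4\lesssim\la^2(\tb+A^{1/2}\ta),&&\|\partial_tf\|_4\lesssim\la^2A^{1/2}\ta.\label{f3}
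\end{align}
Moreover, if $\cT$ is of scale $\la$, $q\in\{2,4\}$, and $g$ is $u$ or $u_{\leq\la}$, then
\begin{equation}\label{f4}
\|\om\cT(ng)\|_q\lesssim\la^{3-4/q}(\eps\tb+A^{1/2}\ta),\qquad
\|\cT(ng)\|_q\lesssim\la^{3-4/q}A^{1/2}\ta.
\end{equation}
\end{lemma}

\begin{proof}
We have $u_\nu=P_{\leq2\nu}u_\nu$ and $\om=(\la/\nu)^{1/2}\omega_\nu$. So Lemma \ref{Bernstein} with $(q_1,q_2)=(4,2)$ gives, for $j\leq2$ and $q\in\{4,\infty\}$,
\[
\|\nabla^ju_\nu\|_q\lesssim\nu^{j+1-4/q}a_\nu,\qquad
\|\om\nabla^ju_\nu\|_q\lesssim(\la/\nu)^{1/2}\nu^{j+1-4/q}b_\nu.
\]
Summing over $\nu\leq\la$, or over $\nu>\la$, we obtain \eqref{f1} and \eqref{f2}, and also
\begin{equation}\label{f5}
\|\Delta f\|_4\lesssim\la^2\ta,\qquad\|\om\Delta f\|_4\lesssim\la^2\tb.
\end{equation}
By H\"older's inequality and \eqref{small},
\begin{equation}\label{f6}
\begin{aligned}
&\|\om nu_{\leq\la}\|_2\lesssim\eps\la\tb,&&\|nu_{\leq\la}\|_2\lesssim A^{1/2}\la\ta,\\
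&\|\om nu_{>\la}\|_{4/3}\lesssim\eps\tb,&&\|nu_{>\la}\|_1\lesssim A^{1/2}\la^{-1}\ta.
\end{aligned}
\end{equation}
Now \eqref{f4} follows from \eqref{B0} and \eqref{B1}, with $(q_1,q_2)=(2,2)$ for $nu_{\leq\la}$ and $(q_1,q_2)=(4/3,1)$ for $nu_{>\la}$. Finally, $\partial_tf=i\Delta f-i\cT(nu)$ with $\cT=P_{\leq\la}$ or $P_{\leq\la/2}$. So \eqref{f3} follows from \eqref{f4} and \eqref{f5}.
\end{proof}

\begin{proposition}[Weighted bound for the Schr\"odinger component]\label{Ybound}
There is an absolute constant $\eps_0\in(0,1/10)$ such that, if \eqref{small} holds with $\eps\leq\eps_0$, then
\[
Y^2:=\int_0^T\sum_\la b_\la^2\,dt\lesssim A^3T+A^{3/2}\beta L.
\]
\end{proposition}

\begin{proof}
Since the solution is smooth, $Y$ is finite. We remove the interaction of $n$ with the low frequencies of $u$ by a normal form. Put
\[
\Omega_1=0,\qquad\Omega_\la=\Delta^{-1}P_\la(nu_{\leq\la})\quad(\la\geq2),\qquad z_\la=u_\la-\Omega_\la,
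\]
and $F_\la=(i\partial_t+\Delta)z_\la$. Then $F_1=P_1(nu_{>1})+P_1(nu_{\leq1})$. For $\la\geq2$, the equation $\partial_tn=-\dv v$ gives
\[
F_\la=P_\la(nu_{>\la})-i\Delta^{-1}P_\la\big[-\dv(vu_{\leq\la})+v\cdot\nabla u_{\leq\la}+n\,\partial_tu_{\leq\la}\big].
\]
We claim that
\begin{equation}\label{Fbound}
\|\om F_\la\|_{4/3}+\|\om\Omega_\la\|_4\lesssim\eps\tb+A\ta.
\end{equation}
For $\Omega_\la$ this is \eqref{f4}. For $P_\la(nu_{>\la})$ it follows from \eqref{f6} and \eqref{B1} with $(q_1,q_2,q)=(4/3,1,4/3)$. For the other terms we use \eqref{B1} with $q_1=q_2=q=4/3$, and H\"older's inequality. Their contribution is at most a constant times
\[
\sum_g\big(\eps\|\om g\|_4+A^{1/2}\|g\|_4\big),\qquad
g\in\{\la^{-1}u_{\leq\la},\ \la^{-2}\nabla u_{\leq\la},\ \la^{-2}\partial_tu_{\leq\la}\}.
\]
This covers $P_1(nu_{\leq1})$ as well. So \eqref{f1}--\eqref{f3} prove \eqref{Fbound}.

Next, $z_\la$ has frequencies in $|\xi|\leq2\la$, so \eqref{f4} gives
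\begin{equation}\label{zbound}
\la\|z_\la\|_2+\|\nabla z_\la\|_2\lesssim A^{1/2}\ta\lesssim A.
\end{equation}
By \eqref{B2} we have $\|\zeta u_\la\|_2+\|\zeta u_{\leq\la}\|_2\lesssim\beta$ and
\[
\|\zeta\Omega_\la\|_2\lesssim\|\zeta nu_{\leq\la}\|_1+L^{-1}\|nu_{\leq\la}\|_1\lesssim A^{1/2}\beta.
\]
Therefore, at each time,
\begin{equation}\label{zlocal}
\sum_\la\la\|z_\la\|_{L^2(B(0,2L))}^2\lesssim\sum_\la\la\min\{A^{1/2}\beta,A/\la\}^2\lesssim A^{3/2}\beta.
\end{equation}
We apply Proposition \ref{weighted} to each $z_\la$ and sum over $\la$. By \eqref{Fbound}, \eqref{zbound}, \eqref{zlocal} and $\int_0^T|s'|\,dt=L$,
\[
Y^2\lesssim\eps^2Y^2+A^3T+A^{3/2}\beta L.
\]
The first term is absorbed when $\eps_0$ is small.
\end{proof}

\begin{proposition}[Production of the wave energy]\label{production}
Under \eqref{small},
\[
\Big|\int_0^T\!\!\int\sigma\,v\cdot\nabla\rho\,dxdt\Big|\lesssim A^{3/2}Y^2+A^{5/4}\beta^{1/2}L.
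\]
\end{proposition}

\begin{proof}
Put $u^\la=u_{\leq\la}+u_{\leq\la/2}$, which satisfies the bounds for $f$ in Lemma \ref{fixed}. By telescoping,
\[
\rho=\sum_\la\re\big(u_\la\overline{u^\la}\big),\qquad
\nabla\rho=\sum_\la\re\big(u_\la\nabla\overline{u^\la}+\nabla u_\la\,\overline{u^\la}\big).
\]
We write $\sigma=\la^{-1}\om^2$ and use $\ta\leq\tb$. Call a term \emph{acceptable} if it is $O(A^{3/2}\tb^{\,2})$ at each time. After summation in $\la$ and integration in time, such terms contribute $O(A^{3/2}Y^2)$.

By \eqref{f2},
\[
\int\sigma|v||u_\la||\nabla u^\la|\,dx\leq\la^{-1}\|v\|_2\|\om u_\la\|_4\|\om\nabla u^\la\|_4
\]
is acceptable. So is $\int\sigma|v||\nabla u_1||u^1|\,dx$. It remains to treat $\int\sigma v\cdot\nabla u_\la\,\overline{u^\la}\,dx$ for $\la\geq2$.

Put $U_\la=\nabla\Delta^{-1}u_\la$. Then $\la U_\la$ can be written both as $\cT u$ and as $\cT'u_\la$, with $\cT,\cT'$ of scale $\la$. So Lemma \ref{Bernstein} gives
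\begin{equation}\label{Ubound}
\|U_\la\|_4+\|\om U_\la\|_4\lesssim\la^{-1}b_\la,\qquad
\|\zeta U_\la\|_2\lesssim\la^{-1}\min\{\beta,A^{1/2}/\la\}.
\end{equation}
The Schr\"odinger equation gives
\[
\nabla u_\la=\nabla\Delta^{-1}P_\la(nu)-i\partial_tU_\la.
\]
The first term on the right contributes at most
\[
\la^{-1}\|v\|_2\|\om\nabla\Delta^{-1}P_\la(nu)\|_2\|\om u^\la\|_\infty,
\]
which is acceptable by \eqref{f4} and \eqref{f2}. In the second we integrate by parts in time. Using $\partial_tv=-\nabla(n+\rho)$, we obtain
\begin{align*}
\int_0^T\!\!\int\sigma v\cdot\partial_tU_\la\,\overline{u^\la}\,dxdt
={}&\Big[\int\sigma v\cdot U_\la\overline{u^\la}\,dx\Big]_0^T-\int_0^T\!\!\int(\partial_t\sigma)\,v\cdot U_\la\overline{u^\la}\,dxdt\\
&-\int_0^T\!\!\int\sigma v\cdot U_\la\,\partial_t\overline{u^\la}\,dxdt-\int_0^T\!\!\int(n+\rho)\dv\big(\sigma U_\la\overline{u^\la}\big)\,dxdt.
\end{align*}
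The third term is acceptable by \eqref{Ubound} and \eqref{f3}. In the fourth, $\|n+\rho\|_2\lesssim A^{1/2}$ and
\[
\|\dv(\sigma U_\la\overline{u^\la})\|_2\leq\|U_\la\|_4\|u^\la\|_4+\la^{-1}\|\om u_\la\|_4\|\om u^\la\|_4+\la^{-1}\|\om U_\la\|_4\|\om\nabla u^\la\|_4\lesssim\tb^{\,2},
\]
so it is acceptable too. For the first two terms we use $\sigma\leq2L\zeta$ and $|\partial_t\sigma|\leq|s'|\zeta$. By \eqref{Ubound} and \eqref{f1}, they are bounded by a constant times
\[
L\sup_t\|v\|_2\|\zeta U_\la\|_2\|u^\la\|_\infty\lesssim LA\min\{\beta,A^{1/2}/\la\}\leq LA^{5/4}\beta^{1/2}\la^{-1/2}.
\]
This is summable in $\la$.
\end{proof}

\subsection{The moving boundary}

\begin{proof}[Proof of Theorem \ref{propagation}]
We may assume that the solution is smooth and that $y=0$. Let $\eps_0$ be as in Proposition \ref{Ybound}. For $t\in[0,\tau]$ and $r\geq0$ put
\[
m(t,r)=\int_{|x|<r}(n^2+|v|^2)\,dx+\frac{\eps^2r}{4L}.
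\]
This function is $C^1$ and $\partial_rm\geq\eps^2/(4L)$. So the equation $m(t,r(t))=\eps^2$ defines a positive $C^1$ function $r(t)$. Since $\delta\leq\eps^2/2$, we have $r(0)\geq2L$. Define
\[
s(t)=\min\Big\{2L,\ \min_{0\leq t'\leq t}r(t')\Big\}.
\]
Then $s$ is Lipschitz and nonincreasing, and $s(0)=2L$. We have $s\leq r$, and $s(t)=r(t)$ whenever $s'(t)<0$. Hence
\begin{equation}\label{front}
\int_{|x|<s(t)}(n^2+|v|^2)\,dx\ \begin{cases}\leq\eps^2&\text{for all }t,\\ \geq\eps^2/2&\text{if }s'(t)<0.\end{cases}
\end{equation}
If $s>L$ on $[0,\tau]$, the theorem follows. Suppose instead that $s(T)=L$ for some $T\leq\tau\leq\delta L$. Then the results of Sections 3.1 and 3.2 apply on $[0,T]$.

The local conservation of mass gives $|\frac d{dt}\int\zeta^2\rho\,dx|\lesssim A/L$. Therefore
\[
\beta^2\lesssim\delta+AT/L+A/L^2\lesssim A\delta.
\]
By Propositions \ref{Ybound} and \ref{production} and the choice $\delta=c_0\eps^8A^{-7}$,
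\begin{equation}\label{payment}
\Big|\int_0^T\!\!\int\sigma\,v\cdot\nabla\rho\,dxdt\Big|
\lesssim\big(A^{9/2}\delta+A^{7/2}\delta^{1/2}+A^{3/2}\delta^{1/4}\big)L\lesssim c_0^{1/4}\eps^2L.
\end{equation}

Now let $\mathcal E(t)=\frac12\int\sigma(n^2+|v|^2)\,dx$. From $\frac12\partial_t(n^2+|v|^2)+\dv(nv)=-v\cdot\nabla\rho$ and \eqref{front}, we get for almost every $t$
\begin{align*}
\mathcal E'&=\frac{s'}2\int_{|x|<s}(n^2+|v|^2)\,dx+\int n\,v\cdot\nabla\sigma\,dx-\int\sigma\,v\cdot\nabla\rho\,dx\\
&\leq\frac{\eps^2}4s'+\frac{\eps^2}2-\int\sigma\,v\cdot\nabla\rho\,dx.
\end{align*}
We integrate over $[0,T]$ and use $\mathcal E(0)\leq\delta L$ and \eqref{payment}. This gives
\[
0\leq\mathcal E(T)\leq\Big(\delta-\frac{\eps^2}4+\frac{\eps^2\delta}2+Cc_0^{1/4}\eps^2\Big)L.
\]
The right side is negative if $c_0$ is a small absolute constant, which is a contradiction.
\end{proof}

\section{Blowing-up or growing-up}

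Fix $A\geq1$ and $0<\eps\leq\eps_0$, and let $\delta$ be as in Theorem \ref{propagation}. We put
\begin{equation}\label{parameters}
J=\Big\lceil\frac1\eps\Big\rceil,\qquad\Lambda=\frac{2^{J+4}}{\eps\delta},\qquad\eta=\frac{\eps\delta^2}{2^{J+4}},\qquad J'=\Big\lceil\frac{4A^2}{\eta^2}\Big\rceil,\qquad T=2\Lambda^{J'}.
\end{equation}
To a length $r\geq1$ we attach the scales
\[
\tau=\frac r\eps,\qquad L=\frac\tau\delta,\qquad R=2^{J+4}L=\Lambda r.
\]
In Sections 4.1 and 4.2, $(u,n,v)$ is a smooth solution with $\cN(t)\leq A$ on $[0,T]$. We write $\mu_t(D)=\int_D\mu(t,x)\,dx$.

\subsection{Decomposition into clusters}

The next lemma is a quantitative form of the concentration-compactness principle of Lions \cite{Li}, obtained by pigeonholing over scales.

\begin{lemma}[Separation of scales]\label{scales}
There are $r\geq1$ and $[t_0,t_1]\subset[0,T]$ with $t_1-t_0=\tau$ such that, for $t\in\{t_0,t_1\}$,
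\begin{equation}\label{pair}
\Gamma(t,r):=\iint_{r<|x-y|\leq R}\mu(t,x)\mu(t,y)\,dxdy\leq\eta^2.
\end{equation}
At each of these two times, every ball $D$ of diameter at most $R$ contains a point $y$ with
\begin{equation}\label{point}
\mu_t(D\setminus B(y,r))\leq\eta.
\end{equation}
\end{lemma}

\begin{proof}
For $r=1,\Lambda,\dots,\Lambda^{J'-1}$ the domains of integration in \eqref{pair} are disjoint. So one of these $r$ satisfies $\int_0^T\Gamma(t,r)\,dt\leq A^2T/J'\leq\eta^2T/4$. Since $\tau\leq R\leq T/2$, the mean value of $\Gamma(t,r)+\Gamma(t+\tau,r)$ over $t\in[0,T/2]$ is at most $\eta^2$. This gives $t_0$.

If $\mu_t(D)\leq\eta$, then any $y\in D$ satisfies \eqref{point}. Otherwise we use
\[
\int_D\mu_t(D\setminus B(y,r))\,\mu(t,y)\,dy\leq\eta^2\leq\eta\,\mu_t(D).\qedhere
\]
\end{proof}

\begin{proposition}[Decomposition into clusters]\label{clusters}
There are points $x_1,\dots,x_N$, with $0\leq N\leq2A/\delta$ and mutual distances larger than $R/2$, such that the exterior region $\mathcal O=\R^4\setminus\bigcup_kB(x_k,4L)$ satisfies
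\begin{equation}\label{exterior}
\int_{\mathcal O}|n|\rho\,dx\lesssim\eps A\qquad(t_0\leq t\leq t_1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal Z=\{y:\mu_{t_0}(B(y,r))\geq\delta/2\}$, and let $\{x_k\}$ be a maximal subset of $\mathcal Z$ with mutual distances larger than $3r$. The balls $B(x_k,r)$ are disjoint, so $N\leq2A/\delta$. If $3r<|x_j-x_k|\leq R-2r$, then $\Gamma(t_0,r)\geq\delta^2/4>\eta^2$, which contradicts \eqref{pair}. So the mutual distances exceed $R-2r>R/2$.

Let $y_0\in\mathcal O$ and $D=B(y_0,3L)$, and take $y\in D$ as in \eqref{point} at time $t_0$. Then $|y-x_k|\geq L>3r$ for all $k$, so $y\notin\mathcal Z$ by maximality. Hence $\mu_{t_0}(D)\leq\delta/2+\eta\leq\delta$. Since $L\geq\delta^{-1}$ and $\tau=\delta L$, Theorem \ref{propagation} gives
\[
\|n(t)\|_{L^2(B(y_0,L))}\leq\eps\qquad(t_0\leq t\leq t_1).
\]
Every unit cube $Q$ that meets $\mathcal O$ lies in such a ball. By the Sobolev inequality on $Q$,
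\[
\int_Q|n|\rho\,dx\leq\eps\|u\|_{L^4(Q)}^2\lesssim\eps\|u\|_{H^1(Q)}^2.
\]
Summing over the cubes of the unit lattice that meet $\mathcal O$, we obtain \eqref{exterior}.
\end{proof}

\subsection{Transverse virial estimate}

For $\ell=2^{j+2}L$ with $0\leq j\leq J-1$, consider the shells $\Sigma_k(\ell)=B(x_k,2\ell)\setminus B(x_k,\ell)$. Since $4\ell\leq R/2$, the balls $B(x_k,2\ell)$ are disjoint, and all these shells are disjoint. We can therefore fix one value of $\ell$ such that
\begin{equation}\label{shell}
\sum_k\int_{t_0}^{t_1}\mu_t(\Sigma_k)\,dt\leq\frac{A\tau}J\leq\eps A\tau,\qquad\Sigma_k=\Sigma_k(\ell).
\end{equation}
Fix $\phi\in C_0^\infty(B(0,2))$ with $0\leq\phi\leq1$ and $\phi=1$ on $B(0,1)$. We put
\[
\phi_k(x)=\phi\Big(\frac{x-x_k}\ell\Big),\qquad\chi_k=\phi_k^2,\qquad\chi=\sum_k\chi_k.
\]
Then $0\leq\chi\leq1$, and $\chi=1$ outside $\mathcal O$.

\begin{proposition}[Transverse virial estimate]\label{transverse}
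There are unit vectors $e_1,\dots,e_N$ and a time $t\in[t_0,t_1]$ at which
\[
\frac13\sum_k\int\chi_k\big(|\nabla u|^2+2|e_k\cdot\nabla u|^2\big)\,dx\leq H+C\eps A.
\]
\end{proposition}

\begin{proof}
Let $p_k(t)=\int\chi_kp\,dx$ be the momentum of the $k$-th cluster. Choose a unit vector $e_k$ with $p_k(t_0)\in\R e_k$, and let $\Pi_k$ be the orthogonal projection onto $e_k^\perp$. Define
\[
\Phi_k(t)=\int\chi_k\,\Pi_k(x-x_k)\cdot p\,dx.
\]
Since $\ell\geq1$, the identity \eqref{vir} gives
\begin{equation}\label{derivatives}
|p_k'|\lesssim\ell^{-1}\mu_t(\Sigma_k),\qquad
\Phi_k'=\int\chi_k\operatorname{tr}(\Pi_kS)\,dx+O(\mu_t(\Sigma_k)).
\end{equation}

We first estimate $\Phi_k(t)$ for $t\in\{t_0,t_1\}$. Take $y\in D=B(x_k,2\ell)$ as in \eqref{point}. Since $\Pi_kp_k(t_0)=0$,
\[
\Phi_k(t)=\Pi_k(y-x_k)\cdot\big(p_k(t)-p_k(t_0)\big)+\int\chi_k\,\Pi_k(x-y)\cdot p\,dx.
\]
We use \eqref{derivatives} for the first term, and split the integral at $|x-y|=r$. This gives
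\[
|\Phi_k(t)|\lesssim\int_{t_0}^{t_1}\mu_{t'}(\Sigma_k)\,dt'+r\mu_t(B(x_k,2\ell))+R\eta.
\]
Now $r=\eps\tau$ and $R\eta=\eps\delta\tau$, and $N\leq2A/\delta$. So \eqref{shell} yields
\[
\sum_k\big(|\Phi_k(t_0)|+|\Phi_k(t_1)|\big)\lesssim\eps A\tau.
\]

Integrating \eqref{derivatives} and using \eqref{shell} again, we find a time $t\in[t_0,t_1]$ at which
\[
\sum_k\int\chi_k\operatorname{tr}(\Pi_kS)\,dx\geq-C\eps A.
\]
By \eqref{trace}, the left side of the claimed inequality is then at most $\int\chi h\,dx+C\eps A$. Finally, $h\geq-|n|\rho$ and \eqref{exterior} give
\[
\int\chi h\,dx=H-\int(1-\chi)h\,dx\leq H+C\eps A.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
(1) We may assume that the solution is smooth. Let $\eps=c_1\gamma/A$, where $c_1\leq\eps_0$ is a small absolute constant. The numbers $\Lambda$ and $J'$ in \eqref{parameters} are at most $\exp(CA/\gamma)$, with $C$ depending only on $c_1$ and $c_0$. Hence $T\leq\exp\exp(C_0A/\gamma)$. By Lemma \ref{invariant} and time translation, it suffices to derive a contradiction from $\cN\leq A$ on $[0,T]$.

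We work at the time $t$ of Proposition \ref{transverse}. Put $Z'=-\int\chi n\rho\,dx$. By \eqref{exterior} and Lemma \ref{invariant},
\begin{equation}\label{end1}
|Z-Z'|\leq C\eps A,\qquad Z'\geq\kappa+\gamma-C\eps A\geq\kappa,
\end{equation}
if $c_1$ is small. In particular $N\geq1$.

We now rotate each cluster about its center. Let $O_k$ be a rotation that takes the fourth coordinate vector to $e_k$, and put
\[
f(x)=\sum_k(\phi_ku)\big(t,x_k+O_k(x-x_k)\big).
\]
The summands are supported in the disjoint balls $B(x_k,2\ell)$. So $\|f\|_4^4=\int\chi^2\rho^2\,dx$, and
\begin{equation}\label{end2}
Z'\leq\|n\|_2\|f\|_4^2.
\end{equation}
In particular $f\neq0$. For any unit vector $e$, integration by parts gives
\[
\int|e\cdot\nabla(\phi_ku)|^2dx=\int\chi_k|e\cdot\nabla u|^2dx-\int\phi_k\big((e\cdot\nabla)^2\phi_k\big)\rho\,dx.
\]
The sum over $k$ of the last terms is $O(A/\ell^2)=O(\eps A)$. Therefore $\|\nabla f\|_2^2\leq K+C\eps A$, and Proposition \ref{transverse} gives
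\[
G(f)\leq H+C\eps A\leq\frac\kappa2,
\]
if $c_1$ is small. So Lemma \ref{anisotropic} applies to $f$ and $Z'$. Together with \eqref{end1} and \eqref{end2}, it gives
\[
\frac\kappa2\leq\|\nabla f\|_2^2+\frac{Z'^{\,2}}{2\|f\|_4^4}-Z'
\leq K+\frac12\|n\|_2^2-Z+C\eps A
\leq H+C\eps A\leq\frac\kappa2-\gamma+Cc_1\gamma.
\]
This is impossible when $c_1$ is small, and (1) is proved.

(2) Let $T^\ast=\infty$. We apply (1) to $I=[0,t]$ with $A=\sup_I\cN$, which is larger than $\kappa>1$. For large $t$ this gives $\sup_I\cN\geq C_0^{-1}\gamma\log\log t$. By Lemma \ref{invariant}, $\cN\lesssim M+\|\nabla u\|_2^4$, and $M$ is conserved. This proves (2). In particular, a solution that does not blow up grows up.
\end{proof}

\end{document}
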